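\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Moduli of sheaves and derived symmetries \\ of generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\newcommand \Z {\mathbb Z}
\renewcommand \P {\mathbb P}
\renewcommand \O {\mathcal O}
\newcommand \E {\mathcal E}
\newcommand \N {\mathcal N}
\newcommand \Poin {\mathcal P}
\newcommand \Q {\mathcal Q}
\newcommand \U {\mathcal U}
\newcommand \V {\mathcal V}
\newcommand \Sn {{\mathfrak S_n}}
\DeclareMathOperator \id {id}
\DeclareMathOperator \Aut {Aut}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \RHom {RHom}
\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \cone {cone}
\DeclareMathOperator \ch {ch}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

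\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a projective moduli space of stable sheaves of positive rank on an abelian surface $A$, of dimension $2k+2$. We construct a functor from a twisted derived category of the orbifold $[M/\Pic^0 A]$ to the derived category of the generalized Kummer variety of dimension $2n-2$. We show that it is a $\P^{n-k-1}$-functor exactly when $n \ge 2k+1$, and that the resulting autoequivalence is not standard. In rank one the source is the Hilbert scheme $A^{[k]}$, untwisted.
\end{abstract}

\section*{Introduction}

Let $A$ be a complex abelian surface and $n \ge 2$. The generalized Kummer variety $K_{n-1} \subset A^{[n]}$ is derived equivalent to the orbifold $[Y/\Sn]$, where
\[ Y = \{ (x_1, \dotsc, x_n) \in A^n : x_1 + \dotsb + x_n = 0 \}. \]
So a sheaf $E$ on $A$ determines an object $E^{\boxtimes n}|_Y$ of $D^b(K_{n-1})$. This object does not change if we tensor $E$ with a line bundle in $\hat A = \Pic^0 A$. Letting $E$ vary in a moduli space $M$, we therefore get a functor
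\[ F\colon D^b([M/\hat A], \alpha^{-n}) \to D^b(K_{n-1}), \]
where $\alpha$ is a Brauer class whose order divides the rank of $E$. Let $R$ be its right adjoint, and write $\dim M = 2k+2$. Our main result, Theorem \ref{kummer_thm}, is that
\[ RF \cong \id \oplus [-2] \oplus \dotsb \oplus [-2(n-k-1)] \]
if and only if $n \ge 2k+1$, and that $F$ is then a $\P$-functor. It thus gives an autoequivalence of $D^b(K_{n-1})$. For ideal sheaves of $k$ points we obtain $\P^{d-k}$-functors
\[ D^b(A^{[k]}) \to D^b(K_d) \qquad \text{for all } d \ge 2k \ge 2. \]

$\P$-functors were introduced by Addington \cite{addington} and Cautis \cite{cautis}, extending the $\P$-objects of Huybrechts and Thomas \cite{ht}. For generalized Kummer varieties, Meachan \cite{meachan} showed that the universal ideal sheaf gives a $\P^{d-1}$-functor $D^b(A) \to D^b(K_d)$; see also \cite{km}. His functor has the same source and target as ours for $k=1$ in rank one. Krug \cite{krug_diag, krug_nak} constructed $\P$-functors to $D^b(K_d)$ that lift the Nakajima operators. Their sources can have large dimension, but their images are supported on the locus of non-reduced subschemes, whereas our functors send points to objects of positive rank.

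Box powers have been used to produce bundles on Hilbert schemes of K3 surfaces by Markman and O'Grady; see the survey \cite{ogrady}. The closest earlier work is Krug's recent paper \cite{krug_box}. He considers the functor $E \mapsto E^{\boxtimes n}$ from a moduli space to a symmetric quotient stack, and proves that it is fully faithful for large $n$ if the groups $\Ext^{\ge 2}$ between the sheaves vanish. That hypothesis always fails on an abelian surface. We take from him the functor, and the observation that distinct points go to orthogonal objects because an exterior power vanishes. To deal with $\Ext^2$ we identify $\Ext^*(E,E)$ with the cohomology ring of a curve and use the Abel--Jacobi map, as in Macdonald \cite{macdonald}. A calculation of the same kind, for local systems on a curve, occurs in Lysenko's geometric Rankin--Selberg method \cite{lysenko}.

In \S\ref{P} we recall $\P$-functors and give a pointwise criterion for recognizing them. In \S\ref{kernel} we construct $F$. In \S\ref{sym_calc} we treat the analogous functor to $D^b(A^{[n]})$, and in \S\ref{kummer_calc} we pass to $K_{n-1}$ by integrating over $\hat A$. In \S\ref{compare} we compare the resulting autoequivalences with known ones.

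These results fall well short of a description of $\Aut(D^b(K_{n-1}))$. In particular we do not decide whether our twists lie in the group generated by all previously known autoequivalences together, and we do not treat sheaves of rank zero.

\paragraph{Conventions.} We work over $\C$, and functors are derived. We write $\Hom^*(x,y) = \bigoplus_i \Hom(x,y[i])$. By a \emph{space} we mean a stack $[X/G]$, with $X$ smooth and projective and $G$ finite, together with a $\mu_r$-gerbe used to twist sheaves. Its derived category is admissible in that of a smooth projective variety \cite{bls}, so the usual formalism of Fourier--Mukai kernels, adjoints and Serre functors applies. A \emph{point object} is the pushforward of a one-dimensional vector space along a map $\operatorname{Spec} \C \to [X/G]$.

\section{$\P$-functors} \label{P}

\subsection{Definition}

We need only the following case of the definition in \cite{addington}. Let $F$ be a Fourier--Mukai functor between derived categories of spaces, with left and right adjoints $L$ and $R$, and let $N \ge 1$. Call $F$ a \emph{$\P^N$-functor} if:
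\begin{enumerate}
\item[(a)] there is an isomorphism of kernels $RF \cong \id \oplus [-2] \oplus \dotsb \oplus [-2N]$;
\item[(b)] for $0 \le j < N$, the monad multiplication $RFRF \to RF$ takes the product of the summands $[-2]$ and $[-2j]$ into the summands $\id, \dotsc, [-2j-2]$, and its component in the last of these is the identity;
\item[(c)] $R \cong L[-2N]$.
\end{enumerate}
Addington proves that such a functor determines an autoequivalence of its target, the \emph{$\P$-twist}, whose kernel has the form
\begin{equation} \label{twist}
P = \cone\big(\cone(FR[-2] \to FR) \to \id\big).
\end{equation}
It satisfies
\begin{equation} \label{action}
PF \cong F[-2N], \qquad\qquad Pz \cong z \ \text{ if } Rz = 0.
\end{equation}
See \cite{al} for a treatment in arbitrary enhanced triangulated categories.

\subsection{A pointwise criterion}

Let $F\colon D^b(X) \to D^b(Z)$ be a Fourier--Mukai functor between spaces, with the twists left out of the notation. A class $h \in H^2(\O_Z)$ acts naturally on every object of $D^b(Z)$. Let $\Lambda_N$ be the graded vector space with basis the symbols $1, h, \dotsc, h^N$, where $h^j$ has degree $2j$. For $x, y \in D^b(X)$ consider
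\begin{equation} \label{m}
\Hom^*(x,y) \otimes \Lambda_N \to \Hom^*(Fx,Fy), \qquad \varphi \otimes h^j \mapsto h^j \cdot F(\varphi).
\end{equation}

\begin{lem} \label{criterion}
Suppose that $X$ and $Z$ have trivial canonical bundles and that $\dim Z - \dim X = 2N > 0$. If \eqref{m} is bijective for all point objects $x$ and $y$, then it is bijective for all $x$ and $y$, and $F$ is a $\P^N$-functor.
\end{lem}
\begin{proof}
Multiplication by $h^j$ is a map of kernels $F[-2j] \to F$. Let $\mu_j\colon [-2j] \to RF$ be its adjoint, and let
\[ \mu = (\mu_0, \dotsc, \mu_N)\colon \id \oplus [-2] \oplus \dotsb \oplus [-2N] \to RF. \]
Under the adjunction $\Hom^*(Fx,Fy) = \Hom^*(x,RFy)$, the map \eqref{m} is composition with $\mu$. So $C = \cone \mu$ satisfies $\Hom^*(x, Cy) = 0$ for all point objects $x$ and $y$. Up to a shift these groups are the fibers of the kernel $C$, so $C = 0$. This gives (a), and the bijectivity of \eqref{m} in general.

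The monad product of $\mu_1$ and $\mu_j$ is adjoint to the composition of $h$ and $h^j$, so it equals $\mu_{j+1}$. This gives (b). The Serre functors are $S_X = [\dim X]$ and $S_Z = [\dim Z]$, so $R = S_X L S_Z^{-1} = L[-2N]$, which is (c).
\end{proof}

\section{Construction of the functors} \label{kernel}

\subsection{The moduli space and its quotient} \label{moduli}

Fix a polarization of $A$ and a Mukai vector $v$ of rank $r > 0$ with $v^2 = 2k \ge 0$. Assume that Gieseker semistable sheaves of class $v$ exist and are all stable, and let $M$ be their moduli space. By Mukai \cite{mukai_sympl}, $M$ is smooth, projective and holomorphic symplectic of dimension $2k+2$, with tangent space $\Ext^1(E,E)$ at $E$.

Let $\mathfrak M$ be the stack of these sheaves $E$ together with a trivialization of the line $\det(E)|_0$. It is a $\mu_r$-gerbe over $M$, and its universal sheaf can be regarded as a twisted sheaf $\U$ on $M \times A$.

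We regard $\hat A$ as the group of degree-zero line bundles rigidified at $0 \in A$, with universal object the Poincar\'e bundle $\Poin$ on $\hat A \times A$. Tensor product gives an action of $\hat A$ on $\mathfrak M$ and on $M$. Put
\[ q\colon M \to \N := [M/\hat A]. \]
Then $[\mathfrak M/\hat A]$ is a $\mu_r$-gerbe over $\N$. We write $\alpha$ for its class, and also for the pullback of this class to $M$, so $\U$ is $\alpha$-twisted.

To see that $\N$ is a space, let $M_0 \subset M$ be a fiber of the determinant map and let $\Gamma = \hat A[r]$. Since $\det(E \otimes \ell) = \det(E) \otimes \ell^r$, the action map $\hat A \times M_0 \to M$ is a $\Gamma$-torsor. Hence $M_0$ is smooth and projective of dimension $2k$, and $q$ is the projection
\[ (\hat A \times M_0)/\Gamma \to [M_0/\Gamma] = \N. \]
The group $\Gamma$ acts on $\hat A$ by translations, hence trivially on $H^*(\O_{\hat A})$ and $H^0(\omega_{\hat A})$. Therefore
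\begin{equation} \label{q}
q_* \O_M \cong \O_\N \otimes H^*(\O_{\hat A}), \qquad\qquad q^! \cong q^*[2].
\end{equation}
In particular the unit $\id \to q_* q^*$ is split, so $q^*$ is faithful. An abelian variety has no non-trivial linear representations, so the symplectic volume form of $M$ is $\hat A$-invariant. It follows that $\omega_\N$ is trivial.

For example, if $v = (1,0,-k)$ then $M = \hat A \times A^{[k]}$, $\N = A^{[k]}$, and $\alpha$ is trivial.

\subsection{The kernels}

Fix $n \ge 2$. Let $\Sigma\colon A^n \to A$ be the sum, and let $i\colon Y \to A^n$ be the inclusion of $\Sigma^{-1}(0)$. The stacks $[A^n/\Sn]$ and $[Y/\Sn]$ have trivial canonical bundles, since a transposition acts on their tangent spaces with a two-dimensional $(-1)$-eigenspace. By Bridgeland--King--Reid \cite{bkr} and Haiman \cite{haiman} there are equivalences
\begin{equation} \label{bkr}
D^b([A^n/\Sn]) \cong D^b(A^{[n]}), \qquad\qquad D^b([Y/\Sn]) \cong D^b(K_{n-1}),
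\end{equation}
which are the evident ones over the locus of $n$ distinct points; for the second see also \cite{meachan}.

Let $p_1, \dotsc, p_n\colon M \times A^n \to M \times A$ be the projections, and let
\[ \Q = p_1^* \U \otimes \dotsb \otimes p_n^* \U, \]
with $\Sn$ permuting the factors. This is an $\alpha^n$-twisted sheaf, flat over $M$, with fiber $E^{\boxtimes n}$ at $E$.

\begin{lem} \label{descent}
The derived restriction $i^* \Q$ to $M \times Y$ is a sheaf. It is the pullback of an $\Sn$-equivariant, $\alpha^n$-twisted sheaf $\bar\Q$ on $\N \times Y$.
\end{lem}
\begin{proof}
For the first statement it is enough to show that $i^* E^{\boxtimes n}$ is a sheaf for every $E \in M$ \cite[Lem.~3.31]{huybrechts}. The sheaf $E$ is torsion-free, so it is locally free away from a finite set. Let $x = (x_1, \dotsc, x_n) \in Y$. If $E$ is locally free at some $x_j$, then near $x$ the sheaf $E^{\boxtimes n}$ is pulled back along the projection $A^n \to A^{n-1}$ omitting the $j$th factor. That projection is an isomorphism on $Y$, so there are no higher Tors at $x$. Thus the higher Tors have finite length. Locally they are the homology of the Koszul complex of two functions on $E^{\boxtimes n}$, which has depth at least $n \ge 2$ at every closed point. So they vanish by the acyclicity lemma \cite[I, Lem.~1.8]{ps}.

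For the second statement, let $\ell$ be a family of rigidified degree-zero line bundles on $A$ over a base $T$. There is a unique isomorphism $\ell^{\boxtimes n} \cong \Sigma^* \ell$ that respects the rigidifications at $0 \in A^n$. Restricting it to $T \times Y$ trivializes $\ell^{\boxtimes n}|_{T \times Y}$. By uniqueness, this trivialization is $\Sn$-invariant, multiplicative in $\ell$, and compatible with base change. For any $T$-point $\E$ of $\mathfrak M$ we thus have isomorphisms
\[ (\E \otimes \ell)^{\boxtimes n}|_{T \times Y} \cong \E^{\boxtimes n}|_{T \times Y} \]
satisfying the cocycle condition. These are the required descent data.
\end{proof}

Let
\[ I\colon D^b(M, \alpha^{-n}) \to D^b([A^n/\Sn]), \qquad F\colon D^b(\N, \alpha^{-n}) \to D^b([Y/\Sn]) \]
be the functors with kernels $\Q$ and $\bar\Q$. We write $\O_E$ for the point object of $M$ at $E$, so $I\O_E = E^{\boxtimes n}$. The point objects of $\N$ are the objects $q_* \O_E$. For both functors, the dimension of the target exceeds that of the source by $2N$, where
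\[ N := n-k-1. \]

\section{Symmetric power calculation} \label{sym_calc}

Choose a generator $\tau \in H^2(\O_A)$, and let $h \in H^2(\O_{A^n})^\Sn$ be the sum of its pullbacks from the $n$ factors.

\begin{thm} \label{sym_thm}
Let $n \ge \max(2, 2k+1)$. Then the map
\[ \Hom^*(x,y) \otimes \Lambda_N \to \Hom^*(Ix, Iy) \]
of \eqref{m} is bijective for all $x, y \in D^b(M,\alpha^{-n})$, and $I$ is a $\P^N$-functor.
\end{thm}

The hypothesis gives $N \ge 1$, so by Lemma \ref{criterion} we need only treat $x = \O_E$ and $y = \O_{E'}$. The K\"unneth formula gives
\begin{equation} \label{kunneth}
\Hom^*(I\O_E, I\O_{E'}) = \big(\Ext^*(E,E')^{\otimes n}\big)^\Sn,
\end{equation}
where $\Sn$ acts with the Koszul sign rule. When $E = E'$ this is an isomorphism of graded algebras.

\subsection{Distinct points}

If $E \not\cong E'$ then $\Hom(E,E') = 0$ by stability, and $\Ext^2(E,E') = 0$ by stability and Serre duality. So $\Ext^*(E,E')$ is concentrated in degree 1, where it has dimension $v^2 = 2k$. Then \eqref{kunneth} is $\bigwedge^n \C^{2k}$, which is zero because $n > 2k$. Since $\Hom^*(\O_E, \O_{E'})$ is also zero, this case is done.

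\subsection{A single point}

Let $B = \Ext^*(E,E)$. We have $B^0 = \C$, and the trace identifies $B^2$ with $H^2(\O_A)$. The product $B^1 \times B^1 \to B^2$ is alternating and non-degenerate, being Mukai's symplectic form. So if $C$ is a smooth projective curve of genus $g = k+1$, there is an isomorphism of graded algebras $B \cong H^*(C,\C)$. With this choice, \eqref{kunneth} becomes an isomorphism of graded algebras
\begin{equation} \label{curve}
\Hom^*(I\O_E, I\O_E) \cong H^*(C^n, \C)^\Sn = H^*(C^{(n)}, \C),
\end{equation}
where $C^{(n)}$ is the symmetric product. For $b \in B$ write
\[ s(b) = b \otimes 1 \otimes \dotsb \otimes 1 + \dotsb + 1 \otimes \dotsb \otimes 1 \otimes b. \]
We locate the two ingredients of \eqref{m} in the ring \eqref{curve}.

\paragraph{The tangent directions.} The algebra $\Hom^*(\O_E, \O_E)$ is the exterior algebra on $T_E M = B^1$. A vector $\xi \in B^1$ corresponds to a first-order deformation $E_\xi$ of $E$. The functor $I$ sends $\xi$ to the class of the corresponding deformation of $E^{\boxtimes n}$ in the family $\Q$. That deformation is the box power of $E_\xi$ over the dual numbers, so its class is $s(\xi)$ by the Leibniz rule. Now $s$ maps $B^1$ isomorphically onto $H^1(C^{(n)})$. So does pullback from $H^1(\Pic^n C)$ along the Abel--Jacobi map
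\[ u\colon C^{(n)} \to \Pic^n C. \]
As $I$ is multiplicative and $H^*(\Pic^n C)$ is the exterior algebra on $H^1$, we can identify $\Hom^*(\O_E, \O_E)$ with $H^*(\Pic^n C)$ so that $I$ becomes $u^*$.

\paragraph{The class $h$.} It acts on $E^{\boxtimes n}$ as $s(\tau \cdot \id_E)$. The trace of $\tau \cdot \id_E$ is $r\tau$, which is non-zero because $r > 0$. So in \eqref{curve}, $h$ is a non-zero multiple of $s([\mathrm{pt}])$, which is the class of the divisor $\mathrm{pt} + C^{(n-1)}$.
\bigskip

Since $n \ge 2k+1 = 2g-1$, the Riemann--Roch theorem shows that $u$ is a projective bundle with fiber $\P^{n-g} = \P^N$. The divisor $\mathrm{pt} + C^{(n-1)}$ restricts to the hyperplane class on the fibers. By the Leray--Hirsch theorem, $H^*(C^{(n)})$ is a free module over $H^*(\Pic^n C)$ with basis $1, h, \dotsc, h^N$. This says that \eqref{m} is bijective for $x = y = \O_E$, and Theorem \ref{sym_thm} is proved. \qed

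\section{Kummer calculation} \label{kummer_calc}

We now come to the main result. The notation is that of \S\ref{kernel}, and we identify the target of $F$ with $D^b(K_{n-1})$ by \eqref{bkr}.

\begin{thm} \label{kummer_thm}
Let $n \ge 2$, and let $R$ be the right adjoint of
\[ F\colon D^b([M/\hat A], \alpha^{-n}) \to D^b(K_{n-1}). \]
\begin{enumerate}
\item[(a)] If $n \ge 2k+1$ then $F$ is a $\P^{n-k-1}$-functor.
\item[(b)] If $n \le 2k$ then $RF$ is not a direct sum of shifts of the identity.
\end{enumerate}
\end{thm}

In \S\ref{integrate} we relate $F$ to $I$ in two ways. In \S\ref{proof_a} we use one relation to count dimensions and the other to prove injectivity, which gives (a). Part (b) is proved in \S\ref{sharp}.

\subsection{Integration over $\hat A$} \label{integrate}

\begin{lem} \label{squares}
For every $n \ge 2$ there are isomorphisms of functors
\[ F q_* \cong i^* I, \qquad\qquad i_* F \cong I q^*[2]. \]
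\end{lem}
\begin{proof}
We write $q$ and $i$ also for their products with identity maps. The kernels of $Fq_*$ and $i^* I$ are $q^* \bar\Q$ and $i^* \Q$, which agree by Lemma \ref{descent}.

The kernels of $i_* F$ and $Iq^*$ are $i_* \bar\Q$ and $q_* \Q$. Push forward the restriction map $\Q \to i_* i^* \Q = q^* i_* \bar\Q$, and then project onto the top summand in \eqref{q}. This gives an $\Sn$-equivariant map
\begin{equation} \label{comparison}
q_* \Q \to i_* \bar\Q \otimes H^*(\O_{\hat A}) \to i_* \bar\Q[-2].
\end{equation}
We can check that it is an isomorphism after the \'etale base change $M_0 \to \N$, which turns $q$ into the projection $\hat A \times M_0 \to M_0$. Let $\Q_0$ be the restriction of $\Q$ to $M_0 \times A^n$. As in the proof of Lemma \ref{descent}, the pullback of $\Q$ to $\hat A \times M_0 \times A^n$ is $\Q_0 \otimes \Sigma^* \Poin$. By the projection formula and flat base change along $\Sigma$, the map \eqref{comparison} is then obtained by applying $\Q_0 \otimes \Sigma^*(-)$ to
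\[ \pi_* \Poin \to \pi_*\big(\Poin|_{\hat A \times 0}\big) = \O_0 \otimes H^*(\O_{\hat A}) \to \O_0[-2], \]
where $\pi\colon \hat A \times A \to A$. This composition is an isomorphism. Indeed $\pi_* \Poin \cong \O_0[-2]$ by \cite[\S13]{mumford}, and the map on second cohomology sheaves is surjective because $\pi$ has two-dimensional fibers.
\end{proof}

\subsection{$F$ is a $\P$-functor} \label{proof_a}

Let $n \ge 2k+1$. We apply Lemma \ref{criterion} to $F$ and the class $h|_Y$. Let $x = q_* \O_E$ and $y$ be point objects of $\N$. We must show that
\begin{equation} \label{mF}
\Hom^*(x,y) \otimes \Lambda_N \to \Hom^*(Fx, Fy)
\end{equation}
is bijective.

First, the two sides have the same finite dimension, since
\begin{align*}
\Hom^*(Fx, Fy)
&\cong \Hom^*(i^* I \O_E, Fy) \\
&\cong \Hom^*(I \O_E, I q^* y[2]) \\
&\cong \Hom^*(\O_E, q^* y[2]) \otimes \Lambda_N \\
&\cong \Hom^*(x, y) \otimes \Lambda_N.
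\end{align*}
The first two lines use Lemma \ref{squares}, the third uses Theorem \ref{sym_thm}, and the fourth uses $q^! = q^*[2]$.

Next, \eqref{mF} is injective. To see this, follow it by
\[ \Hom^*(Fx, Fy) \xrightarrow{\ i_*\ } \Hom^*(i_* Fx, i_* Fy) \cong \Hom^*(Iq^*x, Iq^*y). \]
The functor $i_*$ turns multiplication by $h|_Y$ into multiplication by $h$. The isomorphism $i_* F \cong Iq^*[2]$ is natural, and like every morphism it commutes with $h$. So the composite sends $\varphi \otimes h^j$ to $h^j \cdot I(q^* \varphi)$. In other words, it factors as
\[ \Hom^*(x,y) \otimes \Lambda_N \xrightarrow{\ q^* \otimes 1\ } \Hom^*(q^*x, q^*y) \otimes \Lambda_N \to \Hom^*(Iq^*x, Iq^*y). \]
The first map is injective because $q^*$ is faithful, and the second is bijective by Theorem \ref{sym_thm}.

Thus \eqref{mF} is bijective, which proves Theorem \ref{kummer_thm}(a). \qed

\subsection{Sharpness of the bound} \label{sharp}

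Let $2 \le n \le 2k$. Then $\dim \N > 0$, so we can choose $E, E' \in M$ in different $\hat A$-orbits. The point objects $x = q_* \O_E$ and $y = q_* \O_{E'}$ are orthogonal. If $RF$ were a sum of shifts of the identity, then $Fx$ and $Fy$ would be orthogonal for every such choice. We show that they are not.

For every $\ell \in \hat A$ the sheaves $E$ and $E' \otimes \ell$ are non-isomorphic. So the Fourier--Mukai transform of $E^\vee \otimes E'$ with kernel $\Poin$ has the form $\V[-1]$, where $\V$ is a vector bundle on $\hat A$ with fibers $\Ext^1(E, E' \otimes \ell)$. We have $\ch(E^\vee \otimes E') = (r^2, 0, -2k)$, and the transform exchanges rank and Euler characteristic, so
\[ \ch(\V) = (2k, 0, -r^2). \]
The object $q^* y$ is the pushforward of $\O_{\hat A}$ along the orbit map $\ell \mapsto E' \otimes \ell$. So Lemma \ref{squares} and the K\"unneth formula, applied in families over $\hat A$, give
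\[ \Hom^*(Fx, Fy) \cong \Hom^*(I\O_E, Iq^*y[2]) \cong H^*\big(\hat A, \textstyle\bigwedge^n \V\big)[2-n]. \]

Suppose that $n < 2k$. Since $c_1(\V) = 0$, the splitting principle gives
\[ \chi\big(\textstyle\bigwedge^n \V\big) = \dbinom{2k-2}{n-1} \ch_2(\V) = -r^2 \dbinom{2k-2}{n-1} \ne 0. \]

Suppose that $n = 2k$. Then $\bigwedge^n \V = \det \V$ lies in $\Pic^0 \hat A = A$. Translating both $E$ and $E'$ by $a \in A$ keeps them in different orbits and tensors $\V$ with the line bundle corresponding to $\pm a$. This changes $\det \V$ by $\pm 2ka$. For a suitable $a$ it becomes trivial, and then its cohomology is non-zero. This proves Theorem \ref{kummer_thm}(b). \qed

\section{Comparison with known autoequivalences} \label{compare}

Let $n \ge \max(2, 2k+1)$, and let $P \in \Aut(D^b(K_{n-1}))$ be the $\P$-twist of $F$.

\subsection{Action on points}

\begin{prop} \label{support}
For a general point $\xi \in K_{n-1}$, the support of $P\O_\xi$ has dimension at least $2N > 0$.
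\end{prop}
\begin{proof}
Let $U \subset Y$ be a dense $\Sn$-invariant open set on which $\Sn$ acts freely and over which $\bar\Q$ is flat. We regard $U/\Sn$ as an open subset of $K_{n-1}$. For $\xi \in U/\Sn$ we get a non-zero twisted sheaf $\bar\Q_\xi$ on $\N$, and both $L\O_\xi$ and $R\O_\xi$ are shifts of its derived dual. So for $\eta \in U/\Sn$ we have, up to a shift,
\[ \Hom^*(\O_\eta, FR\O_\xi) = \Hom^*(L\O_\eta, R\O_\xi) = \Ext^*_\N(\bar\Q_\xi, \bar\Q_\eta). \]
As $\eta$ varies, the groups on the right are the fibers of a perfect complex on $U/\Sn$. They lie in degrees $0, \dotsc, 2k$ because $\N$ is smooth of dimension $2k$, and they are non-zero at $\eta = \xi$. The intersection theorem says that each component of the support of a perfect complex of Tor-amplitude $[0,2k]$ has codimension at most $2k$ \cite[\S5]{bm}. So the support of $FR\O_\xi$ has dimension at least $2n-2-2k = 2N$.

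By \eqref{twist}, away from $\xi$ the object $P\O_\xi$ is a shift of the cone on a map $FR\O_\xi[-2] \to FR\O_\xi$. A non-zero bounded complex is not isomorphic to its own shift by 2, so that cone has the same support as $FR\O_\xi$.
\end{proof}

The autoequivalences that send a general skyscraper sheaf to a shift of a skyscraper sheaf form a subgroup of $\Aut(D^b(K_{n-1}))$. It contains the shifts, line bundles and automorphisms of both $K_{n-1}$ and $[Y/\Sn]$. It also contains the twist of any spherical functor or $\P$-functor whose image is supported on a proper closed subset, such as those of \cite{krug_diag, krug_nak}. Proposition \ref{support} shows that $P$ lies outside this subgroup.

\subsection{Conjugacy classes}

\begin{prop}
If $P$ is conjugate in $\Aut(D^b(K_{n-1}))$ to the twist of a non-zero $\P^{N'}$-functor, then $N' = n-k-1$.
\end{prop}
\begin{proof}
We use an orthogonality argument from \cite{addington}. By \eqref{action} applied to the other functor, there is an object $z \ne 0$ with $Pz \cong z[-2N']$. For any object $x$ in the source of $F$ and any $j, t \in \Z$, applying $P^t$ gives
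\[ \Hom(Fx, z[j]) \cong \Hom(Fx, z[j + 2t(N-N')]). \]
If $N' \ne N$ then the right side vanishes for large $t$, so $Rz = 0$. Then $Pz \cong z$ by \eqref{action}, which is impossible because $N' \ge 1$.
\end{proof}

Taking $\N = A^{[k]}$ for $k = 0, 1, \dotsc, \lfloor (n-1)/2 \rfloor$, we thus get pairwise non-conjugate autoequivalences of $D^b(K_{n-1})$ for every abelian surface $A$. For $k \ge 2$ they are conjugate neither to the twist of a $\P$-object, for which $N' = n-1$, nor to Meachan's twist, for which $N' = n-2$.

\end{document}
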